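\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\defhead}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{First-Choice Gains and the Optimality of\\ Random Serial Dictatorship in Balanced Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random Serial Dictatorship (RSD) can be stochastically dominated by another strategyproof mechanism when the numbers of agents and objects differ. Whether this is possible with $n$ agents and $n$ objects is a question that goes back to Zhou (1990). We answer it for two classes of improvements, for every $n$ and without the bounded invariance assumption of Basteck and Ehlers (2025).

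First, no strategyproof improvement has \emph{singleton-attainable gains}, meaning that an agent who receives extra probability of an object at some report also receives extra probability of it when she ranks it first. In particular, RSD cannot be improved without weakening its incentives for truthful reporting. Second, no strategyproof improvement can be confined to three agents, which extends the two-agent result of Cs\'aji and Pej\'o (2026). Both theorems hold for every strategyproof and ex post efficient mechanism in place of RSD, and both fail with one surplus agent. We do not settle the unrestricted question.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $n$ objects are assigned to $n$ agents by letting the agents choose in a uniformly random order. Can another strategyproof mechanism give every agent a lottery that is always at least as good, and sometimes better? There is room for such an improvement at individual profiles, since Random Serial Dictatorship (RSD) may leave agents with probability shares that they would like to exchange (Bogomolnaia and Moulin, 2001). The difficulty is to carry out these exchanges without rewarding misreports. The question of whether RSD is optimal among strategyproof mechanisms goes back to Zhou (1990). We study it for ordinal mechanisms, as does the recent literature.

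In unbalanced markets the answer is known. With $n$ agents and $m$ objects, Ben Zaquen and Holzman (2026) improve RSD when $n\ge m+2\ge4$ and when $4\le n\le m-1$, and Cs\'aji and Pej\'o (2026) do so when $n=m+1\ge4$. The balanced case $n=m$ remains. Cs\'aji and Pej\'o give a computer-assisted proof that RSD is undominated when $n=m=5$, and they record $n=m\ge6$ as open. Two results hold for all $n$. Basteck and Ehlers (2025) rule out improvements that are \emph{boundedly invariant}, that is, those under which the allocation of an object does not depend on how any agent ranks the objects below it. Cs\'aji and Pej\'o (2026, Proposition~4) rule out improvements confined to a fixed pair of agents.

This paper rules out two further classes for all $n$. The first is defined by how an agent reaches her gains. Fix the reports of the other agents, and suppose that some report gives an agent more of object $c$ under the new mechanism than under RSD. Gains are \emph{singleton-attainable} if she then also obtains more of $c$ than under RSD when she ranks $c$ first. The condition concerns only the sign of the gain. Unlike bounded invariance, it places no restriction on how one agent's report affects the others. We show that no strategyproof improvement has singleton-attainable gains (Theorem~\ref{thm:sa}). It follows that every strategyproof improvement must make some misreport less costly than it is under RSD (Corollary~\ref{cor:incentives}).

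The second class is defined by who is affected. We show that no strategyproof improvement can be confined to three agents, with no further assumption on its form (Theorem~\ref{thm:three}). Three agents can trade along cycles that change with their reports, and such trades need not have singleton-attainable gains (Example~\ref{ex:bottom}).

Both theorems apply to every strategyproof and ex post efficient baseline mechanism. Neither requires the improvement to be ex post efficient or to treat equals equally. Balance is essential for both, since the mechanisms of Cs\'aji and Pej\'o for $n=m+1$ are built from two-agent trades with singleton-attainable gains. The results fall short of a complete answer for $n=m$: an improvement that affects at least four agents and violates singleton-attainability is not excluded.

The paper is also related to work on markets with an outside option, where a strategyproof improvement must increase participation (Abdulkadiro\u{g}lu, Pathak, and Roth, 2009; Erdil, 2014; Alva and Manjunath, 2019). Singleton-attainability is due to P\'apai (2026), who defines it for deterministic mechanisms. She rules out singleton-attainable improvements over strategyproof, individually rational, and non-wasteful mechanisms by letting the improved agent report only the object that she gains. We adapt this notion and this change of report to probability gains. In a balanced market everyone is assigned, so participation cannot yield the contradiction. We show instead that every trade in our two classes must promise some agent extra probability of a set of objects that efficiency already gives her with certainty.

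Section~\ref{sec:model} presents the model, and Section~\ref{sec:systems} expresses improvements as trading systems. Section~\ref{sec:sa} treats singleton-attainable gains, Section~\ref{sec:groups} treats small groups, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

There is a set $I$ of $n$ agents and a set $C$ of $n$ objects. A \emph{matching} is a bijection from $I$ to $C$. Each agent $i$ reports a strict ranking $R_i$ of $C$. We write $R$ for a profile of reports and $R_{-i}$ for the reports of the agents other than $i$.

A set $S$ is a \emph{top set} of $R_i$ if every object in $S$ is ranked above every object outside $S$. Let $U(c;R_i)$ be the set of objects ranked strictly above $c$. We display rankings in blocks. For example, $(U,S\setminus U,c,\ldots,z)$ is any ranking that begins with the objects in $U$, continues with those in $S\setminus U$ and then with $c$, and ends with $z$. Blocks may be empty. We write $S+c$ for $S\cup\{c\}$ and $S-c$ for $S\setminus\{c\}$.

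A \emph{mechanism} $\varphi$ selects a lottery over matchings at each profile. Let $\varphi_i(S;R)$ be the probability that $i$ is assigned an object in $S$. We identify mechanisms that give the same individual probabilities. A mechanism is \emph{strategyproof} if
\[
\varphi_i(S;R)\ge\varphi_i(S;R_i',R_{-i})
\]
for all $i$, $R$, $R_i'$, and every top set $S$ of $R_i$. It is \emph{ex post efficient} if it selects only Pareto efficient matchings with positive probability. RSD draws an order of the agents uniformly at random and assigns each agent in turn her best remaining object (Abdulkadiro\u{g}lu and S\"onmez, 1998). It has both properties.

A mechanism $\psi$ \emph{weakly dominates} $\varphi$ if $\psi_i(S;R)\ge\varphi_i(S;R)$ for all $i$, $R$, and every top set $S$ of $R_i$. It is an \emph{improvement} over $\varphi$ if, in addition, $\psi\ne\varphi$.

Throughout, the baseline $\varphi$ is strategyproof and ex post efficient.

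\section{Gain functions and trading systems}\label{sec:systems}

\subsection{Gain functions}

If $S$ is a top set of two rankings, a strategyproof mechanism gives the agent the same probability of $S$ at both. This standard fact (see Gibbard, 1977) follows by applying the incentive constraint in each direction. It makes the following definition unambiguous.

\defhead{Gain function}
Let $\psi$ be strategyproof. Agent $i$'s \emph{gain} on $S$ at $R_{-i}$ is
\[
D_i(S;R_{-i})=\psi_i(S;R)-\varphi_i(S;R),
\]
where $R_i$ is any ranking with top set $S$.

\medskip

Our proofs remove agents and objects, so we work with gain functions in the abstract.

\defhead{Trading system}
Let $J$ be a finite set of agents and $T$ a finite nonempty set of objects, not necessarily of the same size. Consider numbers $D_i(S;R_{-i})$, one for each $i\in J$, each $S\subseteq T$, and each profile $R_{-i}$ of rankings of $T$ by the other agents in $J$. Define agent $i$'s \emph{net trade} at $R$ by
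\[
\Delta_i(c;R)=D_i\bigl(U(c;R_i)+c;R_{-i}\bigr)-D_i\bigl(U(c;R_i);R_{-i}\bigr),
\]
and let $\Delta_i(S;R)=\sum_{c\in S}\Delta_i(c;R)$. The numbers form a \emph{trading system} on $(J,T)$ if
\begin{enumerate}[label=(T\arabic*),nosep]
\item every gain is nonnegative, and the gains on $\emptyset$ and on $T$ are zero;
\item $\sum_{i\in J}\Delta_i(c;R)=0$ for every object $c$ and every profile $R$.
\end{enumerate}

\medskip

Agent $i$ \emph{receives} $c$ if $\Delta_i(c;R)>0$ and \emph{gives} $c$ if $\Delta_i(c;R)<0$. By (T2), an object is given by someone if and only if it is received by someone. A profile is \emph{active} if some agent has a nonzero net trade. We omit the profile from the notation when it is clear.

\begin{observation}[Gains and net trades]\label{obs:signs}
In every trading system the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If $S$ is a top set of $R_i$, then $\Delta_i(S)=D_i(S)\ge0$.
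\item If $i$ receives $c$, her gain on $U(c;R_i)+c$ is positive. If she gives $c$, her gain on $U(c;R_i)$ is positive.
\item If $i$ ranks $c$ last, then $\Delta_i(c)=-D_i(T-c)\le0$.
\item An agent with a nonzero net trade receives some object.
\end{enumerate}
\end{observation}

\begin{proof}
The sum in (a) telescopes. Parts (b) and (c) follow from the definition and (T1). Part (d) follows from $\Delta_i(T)=0$.
\end{proof}

By (a), a trading system is nonzero if and only if it has an active profile.

\subsection{Blocked gains}

Efficiency of the baseline enters the proofs through one condition.

\defhead{Blocked gains and admissibility}
A positive gain $D_i(S;R_{-i})$ is \emph{blocked} if every object outside $S$ is ranked first by some agent other than $i$. A trading system is \emph{admissible} if it has no blocked gain.

\begin{proposition}[Improvements are admissible trading systems]\label{prop:reduction}
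If $\psi$ is strategyproof and weakly dominates $\varphi$, its gain functions form an admissible trading system on $(I,C)$, with net trades $\psi-\varphi$.
\end{proposition}

\begin{proof}
Weak dominance gives (T1). The net trades are $\psi-\varphi$ by construction. Both mechanisms assign every object with probability one, which gives (T2).

Let $S$ be a top set of $R_i$, and suppose that each $b\notin S$ is ranked first by an agent $j(b)\ne i$. We show that $\varphi_i(S;R)=1$, so that the gain on $S$ cannot be positive.

Suppose that an efficient matching $\mu$ assigns $b_1\notin S$ to $i$. As long as $b_r\notin S$, let $b_{r+1}=\mu(j(b_r))$. The map $b\mapsto\mu(j(b))$ is injective and never takes the value $b_1$. Hence no object repeats, and the sequence stops at some $b_{s+1}\in S$. Assign $b_r$ to $j(b_r)$ for $r=1,\ldots,s$, and assign $b_{s+1}$ to $i$. All these agents are better off and nobody else is affected, which contradicts efficiency.
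\end{proof}

In an admissible system, Observation~\ref{obs:signs}(c) has the following consequence:
\begin{equation}\label{eq:firstlast}
\Delta_i(c)=0\quad\text{whenever $i$ ranks $c$ last and another agent ranks $c$ first.}
\end{equation}

The simplest trading system is a fixed swap: agent 1 receives $a$ and gives $b$, and agent 2 does the reverse, whenever both prefer to do so. It is not admissible, because agent 1 can rank $b$ last while agent 2 ranks it first. In the next two examples the blocked gain is less immediate.

\begin{example}[A cycle at the top of the rankings]\label{ex:top}
Let $J=T=\{1,2,3\}$, and call object $i$ agent $i$'s own object. Let $D_i(\{i\})=1$ if the other two agents rank their own objects first and do not both rank each other's object second. All other gains are zero.

Trade occurs only when all three agents rank their own objects first. Let each agent then point to her second choice. There is exactly one cycle, and the agents with a positive gain are those on it. Each of them receives her first choice and gives her second, so (T2) holds.\footnote{These gains are the three-state case of the weights in the Markov chain tree theorem.} Nobody ever gives her last choice, so \eqref{eq:firstlast} is satisfied. The gains are nevertheless blocked, by the two other agents jointly. \hfill$\diamond$
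\end{example}

\begin{example}[A cycle at the bottom of the rankings]\label{ex:bottom}
With the same agents and objects, let $D_i(T-i)=1$ if the other two agents rank their own objects last and do not both rank each other's object second. All other gains are zero. When all three agents rank their own objects last, each agent on the cycle of second choices receives her second choice and gives her own object. Thus (T2) holds. Nobody ever receives her first choice. Agent 1's gain is blocked at $R_2=(1,3,2)$ and $R_3=(2,1,3)$. \hfill$\diamond$
\end{example}

\subsection{Removing an object}

Call a ranking \emph{$z$-last} if it ranks $z$ last.

\begin{lemma}[Restriction]\label{lem:restriction}
Consider a trading system on $(J,T)$ with $|T|\ge2$. Let $z\in T$ and $J'\subseteq J$, and fix the reports of the agents outside $J'$. Suppose that these agents have zero net trades whenever all reports in $J'$ are $z$-last. Identify rankings of $T-z$ with $z$-last rankings of $T$. Then the gains of the agents in $J'$ on subsets of $T-z$ form a trading system on $(J',T-z)$. It has the same net trades as the original system, and $z$ is not traded at these profiles.
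\end{lemma}

\begin{proof}
At each such profile, $\Delta_i(z)=-D_i(T-z)\le0$ for every $i\in J'$, and these numbers sum to zero by (T2). Hence all of them are zero. This gives (T1) on $T-z$. The net trades in the other objects are unchanged, so (T2) holds as well.
\end{proof}

The restricted system need not be admissible, since $z$ may be nobody's first choice. This is the main obstacle in both inductions below.

\section{Singleton-attainable gains}\label{sec:sa}

\defhead{Singleton-attainable gains}
A trading system has \emph{singleton-attainable gains} if, for all $i$, $R$, and $c$,
\[
\Delta_i(c;R)>0\quad\text{implies}\quad D_i(\{c\};R_{-i})>0.
\]
We apply the same term to a strategyproof mechanism whose gain functions have this property.

\medskip

An agent who receives $c$ can then switch to any ranking with $c$ first and still receive it. Fixed swaps and Example~\ref{ex:top} have this property, while Example~\ref{ex:bottom} does not.

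\begin{theorem}[Singleton-attainable improvements]\label{thm:sa}
For every $n$, no strategyproof improvement over a strategyproof and ex post efficient mechanism has singleton-attainable gains.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to show that every admissible trading system with singleton-attainable gains is zero. We use induction on $|T|$, allowing any number of agents. If $|T|=1$, the claim follows from (T1).

Let $|T|\ge2$ and suppose that the system is nonzero. Fix $z\in T$. The \emph{cost} of a profile is the number of agents whose report is not $z$-last. Let $r$ be the smallest cost of an active profile.

We repeatedly use the following change of report. If an agent receives an object $b\ne z$, she can report $(b,\ldots,z)$. The resulting profile is active by singleton-attainability. If her previous report was not $z$-last, the cost falls by one. We say that she \emph{demotes} $z$. By Observation~\ref{obs:signs}(d), every agent who gives $z$ can demote it.

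\step{Step 1: At a profile of cost $r$, every agent whose report is not $z$-last has a zero net trade.}

Suppose that such an agent $k$ has a nonzero net trade. She cannot receive an object other than $z$, since demoting $z$ would produce an active profile of cost $r-1$. Hence she receives $z$. Let her rank $z$ first. The cost is still $r$, and she still receives $z$, so some other agent $j$ gives $z$. By \eqref{eq:firstlast}, the report of $j$ is not $z$-last. When $j$ demotes $z$, we obtain an active profile of cost $r-1$, a contradiction.

\step{Step 2: Applying the induction hypothesis.}

Take any active profile of cost $r$. Let $J'$ be the set of agents with $z$-last reports, and hold the other reports fixed. All profiles at which the agents in $J'$ submit $z$-last reports have cost $r$. By Step 1 and Lemma~\ref{lem:restriction}, we obtain a nonzero trading system on $(J',T-z)$, and it inherits singleton-attainable gains. By the induction hypothesis it has a blocked gain. Thus there are an agent $i\in J'$, a set $S\subsetneq T-z$, and $z$-last reports of the other agents in $J'$ such that
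\begin{equation}\label{eq:almost}
\begin{gathered}
D_i(S)>0,\ \text{ and every object outside $S+z$}\\
\text{is ranked first by another agent in $J'$.}
\end{gathered}
\end{equation}

If one of the fixed reports ranked $z$ first, this gain would be blocked in the original system. The initial profile was arbitrary, so we conclude that
\begin{equation}\label{eq:nofirst}
\text{no agent ranks $z$ first at an active profile of cost $r$.}
\end{equation}

\step{Step 3: Constructing a profile that contradicts \eqref{eq:nofirst}.}

Start from the reports in \eqref{eq:almost}, and let $i$ report $(S,z,\ldots)$. Since $S\ne T-z$, the cost is $r+1$. Admissibility gives $D_i(S+z)=0$, so $i$ gives $z$. Some agent $k$ therefore receives $z$, and her report is not $z$-last by Observation~\ref{obs:signs}(c).

Let $k$ rank $z$ first. The cost remains $r+1$, and she still receives $z$. Hence some agent $j\ne k$ gives $z$. By \eqref{eq:firstlast}, the report of $j$ is not $z$-last. When $j$ demotes $z$, the profile is active, has cost $r$, and has $k$ ranking $z$ first. This contradicts \eqref{eq:nofirst}.
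\end{proof}

The theorem has a consequence that can be stated without gain functions. Say that $\psi$ has \emph{at least as strong incentives} as $\varphi$ if every misreport is at least as costly under $\psi$, that is,
\[
\psi_i(S;R)-\psi_i(S;R_i',R_{-i})\ \ge\ \varphi_i(S;R)-\varphi_i(S;R_i',R_{-i})
\]
for all $i$, $R$, $R_i'$, and every top set $S$ of $R_i$. Equivalently, the exchange of probability shares $\psi-\varphi$ is strategyproof on its own.

\begin{corollary}[Improvements weaken incentives]\label{cor:incentives}
No improvement over RSD has at least as strong incentives as RSD.
\end{corollary}

\begin{proof}
Such a mechanism is strategyproof. Suppose that $i$ receives $c$ when she reports $R_i'$, and let $R_i$ rank $c$ first. The displayed inequality with $S=\{c\}$ gives $D_i(\{c\};R_{-i})\ge\Delta_i(c;R_i',R_{-i})>0$. Thus gains are singleton-attainable, and Theorem~\ref{thm:sa} applies.
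\end{proof}

Singleton-attainability is strictly weaker than this incentive condition. In Example~\ref{ex:top}, an agent whose true second choice is her own object can benefit from the exchange by reporting it first and her true last choice second. Theorem~\ref{thm:sa} therefore also covers exchanges that rely on the baseline to deter misreports.

\section{Improvements within small groups}\label{sec:groups}

We now allow arbitrary gains and restrict the number of agents who trade.

\subsection{Two agents}

Cs\'aji and Pej\'o (2026, Proposition~4) show that a fixed pair of agents cannot improve on RSD. For three agents we need a version of this result that applies to every trading system and identifies the blocked gain.

\begin{lemma}[Two-agent systems]\label{lem:two}
In every nonzero trading system with two agents, the agents can be named $k$ and $j$ so that, for some object $c$, we have $D_k(T-c;R_j)>0$ for every $R_j$ that ranks $c$ first.
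\end{lemma}

\begin{proof}
Among all positive gains, choose $D_k(S;R_j)$ with $|S|$ largest. Let $c$ be the best object outside $S$ according to $R_j$, and let $U=U(c;R_j)\subseteq S$. Let $R_k=(U,S\setminus U,c,\ldots)$. By the choice of $S$, agent $k$ gives $c$. Hence $j$ receives it, and $D_j(U+c;R_k)>0$.

Now let $j$ report $(c,U,\ldots)$. Since $U$ is a top set of $R_k$,
\[
D_j(U+c;R_k)-D_j(\{c\};R_k)=\Delta_j(U)=-\Delta_k(U)\le0.
\]
Thus $D_j(\{c\};R_k)>0$. At every report $R_j'$ that ranks $c$ first, $j$ receives $c$. Agent $k$ then gives $c$, so $D_k(S;R_j')>0$.

It remains to show that $S=T-c$. If $c'\notin S+c$, let $R_j'=(c,\ldots,c')$ and let $k$ report $(S,c',\ldots)$. By the choice of $S$, agent $k$ gives $c'$. But $j$ ranks $c'$ last and cannot receive it, a contradiction.
\end{proof}

\subsection{Three agents}

\begin{theorem}[Three-agent improvements]\label{thm:three}
Let $\varphi$ be strategyproof and ex post efficient. Let $J$ be a set of at most three agents, and fix the reports of all other agents. Suppose that, on the resulting profiles, $\psi$ is strategyproof for the agents in $J$, weakly dominates $\varphi$, and gives every agent outside $J$ the same lottery as $\varphi$. Then $\psi=\varphi$ on these profiles.
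\end{theorem}

\begin{proof}
The proof of Proposition~\ref{prop:reduction} shows that the gains of the agents in $J$ form an admissible trading system on $(J,C)$. With one agent the system is zero by (T2), and with two it is zero by Lemma~\ref{lem:two}. We show by induction on $|T|$ that every admissible system with three agents is zero. The case $|T|=1$ follows from (T1).

Let $|T|\ge2$ and fix any $z\in T$. The first three steps show that there is no trade when two agents rank $z$ last. The fourth step uses this for every $z$.

\step{Step 1: If two agents submit $z$-last reports, the third has zero gain on every subset of $T-z$.}

Apply Lemma~\ref{lem:restriction} with $J'=J$. If the restricted system is nonzero, the induction hypothesis gives a positive gain $D_i(S)$, with $S\subseteq T-z$, such that every object outside $S+z$ is ranked first by another agent. Admissibility of the original system gives $D_i(S+z)=0$. Agent $i$ therefore gives $z$ when she reports $(S,z,\ldots)$. The other two agents rank $z$ last and cannot receive it, a contradiction.

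\step{Step 2: If two agents submit $z$-last reports, the third has zero gain on every set containing $z$.}

We begin with two facts. First, suppose that $k$ ranks $z$ first and the other two agents rank it last. By \eqref{eq:firstlast} and (T2), nobody trades $z$. Hence $D_k(\{z\})=0$, and the other two agents have zero gain on $T-z$. In particular,
\begin{equation}\label{eq:second}
\text{neither of these two agents receives the object she ranks second to last.}
\end{equation}

Second, let $S\subseteq T-z$, and suppose that $D_k(S+z;R_i,R_j)>0$ for $z$-last reports $R_i$ and $R_j$. Call $i$ \emph{free} if this gain stays positive when $i$ changes to any other $z$-last report, and likewise for $j$. We claim that
\begin{equation}\label{eq:free}
\text{at least one of $i,j$ is free, and $i$ is free if $S$ is a top set of $R_i$.}
\end{equation}
To see this, let $k$ report $(S,z,\ldots)$. By Step 1 she receives $z$. One of the other agents gives $z$, and so has a positive gain on $T-z$. That agent still gives $z$ after changing to any $z$-last report. Only $k$ can receive $z$, so her gain on $S+z$ stays positive. This proves the first assertion.

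For the second, suppose that $S$ is a top set of $R_i$ and that $j$ is free. Let $j$ also report $R_i$, and let $k$ report $(z,S,\ldots)$. Nobody trades $z$, so $\Delta_i(S+z)=\Delta_i(S)\ge0$, and the same holds for $j$. Since $\Delta_k(S+z)>0$, this contradicts (T2). Thus $j$ is not free, and hence $i$ is.

Now suppose that Step 2 fails. Among all positive gains $D_k(S+z)$ at $z$-last reports of the other two agents, choose one with $|S|$ largest. Name the agents so that $i$ is free. By (T1), $S\ne T-z$. Let $c$ be the best object outside $S$ according to $R_j$, so that $c\ne z$, and let $U=U(c;R_j)\subseteq S$. Let $i$ and $k$ report
\[
R_i=(U,S\setminus U,\ldots,c,z),\qquad R_k=(z,U,S\setminus U,c,\ldots).
\]
The gain of $k$ on $S+z$ is still positive, and she gives $c$ by the choice of $S$. By \eqref{eq:second}, $i$ does not receive $c$. Hence $j$ does, and $D_j(U+c;R_i,R_k)>0$.

Let $j$ report $(c,U,\ldots,z)$. Then $\Delta_i(U)\ge0$ and $\Delta_k(U)=D_k(U+z)-D_k(\{z\})\ge0$. Thus $\Delta_j(U)\le0$, which means that
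\[
D_j(\{c\};R_i,R_k)\ge D_j(U+c;R_i,R_k)>0.
\]
Consequently, $j$ receives $c$ at every report $R_j'=(c,\ldots,z)$. Agent $i$ does not give $c$ there, since a gain on $T\setminus\{c,z\}$ would be blocked by $j$ and $k$. Hence $k$ gives $c$, and
\[
D_k(S+z;R_i,R_j')>0\quad\text{for every }R_j'=(c,\ldots,z).
\]

If $c$ is the only object outside $S+z$, this gain is blocked. Otherwise, let $c'$ be another such object and take $R_j'=(c,\ldots,c',z)$. Since $S$ is a top set of $R_i$, agent $i$ is free at $(R_i,R_j')$ by \eqref{eq:free}. Let her change to a report $(\ldots,c',z)$, and let $k$ report $(z,S,c',\ldots)$. By the choice of $S$, agent $k$ gives $c'$. By \eqref{eq:second}, nobody receives it. This contradiction proves Step 2.

\step{Step 3: No profile with two $z$-last reports is active.}

Suppose that there is such a profile, and hold the report $R_k$ of the third agent fixed. By Steps 1 and 2, she has a zero net trade whenever the other two reports are $z$-last. Lemma~\ref{lem:restriction} therefore gives a nonzero two-agent system on $T-z$. By Lemma~\ref{lem:two}, its agents can be named $i$ and $j$ so that, for some $b\ne z$,
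\[
D_i(T\setminus\{b,z\};R_j,R_k)>0\quad\text{for every }R_j=(b,\ldots,z).
\]
Let $U=U(z;R_k)$, and take
\[
R_i=(U-b,\ldots,z,b),\qquad R_j=(b,U-b,\ldots,z).
\]
Admissibility gives $D_i(T-b)=0$, so $i$ gives $z$. Agent $j$ cannot receive $z$. Hence $k$ does, and $D_k(U+z;R_i,R_j)>0$.

Now let $k$ report $(z,U,\ldots)$, with $b$ last if $b\notin U$. We compute the three net trades in the set $U+z$.
\begin{itemize}[nosep]
\item For $k$, we have $\Delta_k(U+z)=D_k(U+z)>0$.
\item For $i$, gains on $T-b$ and on $T\setminus\{b,z\}$ would be blocked. She therefore trades neither $b$ nor $z$, and $\Delta_i(U+z)=\Delta_i(U-b)\ge0$.
\item For $j$, we have $\Delta_j(z)=0$ by \eqref{eq:firstlast}. If $b\in U$, then $U$ is a top set of $R_j$ and $\Delta_j(U)\ge0$. If $b\notin U$, then $i$ and $k$ both rank $b$ last, so nobody trades $b$ by \eqref{eq:firstlast} and (T2). In that case $\Delta_j(U)=\Delta_j(U+b)\ge0$.
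\end{itemize}
The three net trades have a positive sum, contrary to (T2).

\step{Step 4: There is no active profile.}

Since $z$ was arbitrary, the three last choices are distinct at every active profile. It follows that
\begin{equation}\label{eq:contains}
\text{if $D_i(S)>0$, then $S$ contains the last choices of both other agents.}
\end{equation}
Otherwise $i$ could rank $S$ at the top and rank the missing object last.

Suppose that there is an active profile, with last choices $z_1,z_2,z_3$. We keep these last choices fixed. Suppose that $i$ has a positive gain on a top set $S$ of her report, and that she ranks $z_j$ last within $S$, where $j\ne i$. By \eqref{eq:contains}, her gain on $S-z_j$ is zero, so she receives $z_j$. By \eqref{eq:contains} and Observation~\ref{obs:signs}(b), the third agent cannot give $z_j$. Hence $j$ gives it, and $D_j(T-z_j)>0$.

We apply this three times. Some agent, say agent 3, has a positive gain on a top set of her report. This set contains $z_1$, and after she moves $z_1$ to its end we have $D_1(T-z_1)>0$. Let agent 1 report $(z_3,\ldots,z_2,z_1)$. Then $D_2(T-z_2)>0$. Let agent 2 report $(\ldots,z_3,z_2)$. Then $D_3(T-z_3)>0$. Agent 1 ranks $z_3$ first, so this gain is blocked, a contradiction.
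\end{proof}

\subsection{Combining trades}

A mechanism may run many exchanges at once, among overlapping groups. Since gains are nonnegative, a blocked gain in one exchange cannot be offset by another.

\begin{corollary}[Sums of trades]\label{cor:sums}
Let $\psi$ be strategyproof and weakly dominate RSD. Suppose that its gain functions are a sum of trading systems on $(I,C)$, each of which either has singleton-attainable gains or gives nonzero gains to at most three agents. Then $\psi$ is RSD.
\end{corollary}

\begin{proof}
The sum is admissible by Proposition~\ref{prop:reduction}, so each summand is admissible. A summand of the first kind is zero by the proof of Theorem~\ref{thm:sa}. For a summand of the second kind, fix the reports of the agents who do not trade and apply the proof of Theorem~\ref{thm:three}.
\end{proof}

These conclusions fail with one surplus agent. For $n>m\ge3$, last-pair RSD is strategyproof and dominates RSD (Cs\'aji and Pej\'o, 2026, Theorem~1). By their Lemma~3, it differs from RSD by a sum of fixed swaps between pairs of agents, with the objects and quantities determined by the reports of the remaining agents. Each swap is a strategyproof two-agent trade, and the sum has singleton-attainable gains. The step that fails is Proposition~\ref{prop:reduction}: an agent who ranks an object first may now be unassigned, and then she has nothing to offer in return for it.

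\section{Conclusion}\label{sec:conclusion}

In a balanced market, efficiency guarantees an agent an object from her top set whenever every other object is someone else's first choice. This guarantee alone rules out strategyproof improvements with singleton-attainable gains and improvements among three agents, for every market size.

Whether RSD is undominated among all strategyproof mechanisms for every $n$ remains open. Any improvement must affect at least four agents. It must also give some agent extra probability of an object at one report, yet give her no extra probability of that object when she ranks it first. By Proposition~\ref{prop:reduction}, a complete proof of optimality would follow from a statement that no longer mentions RSD: every nonzero trading system has a blocked gain. We have proved this statement for the two classes above, and we do not know whether it holds in general.

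\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Abdulkadiro\u{g}lu, A., P.~A. Pathak, and A.~E. Roth (2009). Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match. \emph{American Economic Review} 99, 1954--1978.
\item Abdulkadiro\u{g}lu, A., and T. S\"onmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66, 689--701.
\item Alva, S., and V. Manjunath (2019). Strategy-proof Pareto-improvement. \emph{Journal of Economic Theory} 181, 121--142.
\item Basteck, C., and L. Ehlers (2025). On (constrained) efficiency of strategy-proof random assignment. \emph{Econometrica} 93, 569--595.
\item Ben Zaquen, M., and R. Holzman (2026). The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.
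\item Bogomolnaia, A., and H. Moulin (2001). A new solution to the random assignment problem. \emph{Journal of Economic Theory} 100, 295--328.
\item Cs\'aji, G., and B. Pej\'o (2026). Improving random serial dictatorship through correlated lotteries. arXiv:2612.20677.
\item Erdil, A. (2014). Strategy-proof stochastic assignment. \emph{Journal of Economic Theory} 151, 146--162.
\item Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45, 665--681.
\item P\'apai, S. (2026). Singleton-attainability and transparent access in matching. arXiv:2609.27293.
\item Zhou, L. (1990). On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory} 52, 123--135.
\end{list}

\end{document}
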